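\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\numberwithin{equation}{subsection}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\cq{{/\!\!/}}
\let\on=\operatorname

\title[Lifting over invariants by minimal vectors]
{Lifting quasianalytic mappings over invariants by minimal vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a finite dimensional rational representation of a complex reductive group $G$, and let $\sigma : V \to V \cq G \subseteq \C^n$ be given by generators of $\C[V]^G$. Rainer proved that a mapping into $V \cq G$ of a quasianalytic class $\cC$ has, after local blow-ups and local power substitutions, a lift of class $\cC$ over $\sigma$ whose values lie on closed orbits. We give an elementary proof, which needs neither Luna's slice theorem, nor Luna's stratification, nor an induction over slice representations. We require the lift to consist of minimal vectors. This turns the problem into one real polynomial equation, which we solve by factoring a single polynomial in one variable.
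\end{abstract}

\maketitle

\section{Introduction}

Suppose that a complex reductive group $G$ acts rationally and linearly on a finite dimensional complex vector space $V$. Homogeneous generators of $\C[V]^G$ form a mapping $\sigma=(\sigma_1,\ldots,\sigma_n) : V \to \C^n$, whose image is the categorical quotient $V \cq G$. A \emph{lift} of a mapping $f : M \to \sigma(V)$ is a mapping $\bar f : M \to V$ with $\sigma \circ \bar f = f$ all of whose values have closed orbits. For the symmetric group $\on{S}_n$ permuting the coordinates of $\C^n$, a lift is a choice of the roots of a family of monic polynomials.

Let $\cC$ be a quasianalytic class as in \ref{classes}, let $f$ be of class $\cC$, and let $K \subseteq M$ be compact. The main theorem of Rainer \cite[4.6]{Rainer12} provides
\begin{enumerate}
\item a neighborhood $W$ of $K$, and
\item a finite covering $\{\pi_k : U_k \to W\}$ by finite composites of local blow-ups with smooth center and local power substitutions,
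\end{enumerate}
for which every $f \circ \pi_k$ has a lift of class $\cC$. The case of polynomials had been settled in \cite{RainerQA}, and that of curves by Losik, Michor, and Rainer \cite{LMR}. The proofs in \cite{LMR} and \cite{Rainer12} are inductions over slice representations. They start from the principal stratum of Luna's stratification and pass to smaller groups by Luna's slice theorem \cite{Luna73}. Later work on Sobolev lifts \cite{PR21} also proceeds by slices.

In this paper we prove Rainer's theorem (theorem \ref{main}) without ever changing the representation. By Kempf and Ness \cite{KN79}, there is a real quadratic mapping $\mu$ on $V$ whose zeros have closed orbits and meet every fiber of $\sigma$. So it suffices to solve
\[
|\mu(v)|^2+|\sigma(v)-f(x)|^2=0
\]
for $v$ as a $\cC$-function of $x$. A minimization argument yields one polynomial $P(x,t)$ in $t$ such that, for every $x$, some solution has all its real coordinates among the roots of $P(x,\cdot)$. After desingularization these roots are quotients of $\cC$-functions. By quasianalyticity, one of the finitely many resulting candidates solves the equation identically, and by homogeneity its denominator can be removed.

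This gives slightly more than \cite[4.6]{Rainer12}: the lifts take values in $\mu^{-1}(0)$, and $\cC$ need not contain the real analytic functions. We do not treat the companion theorems \cite[4.8 and 5.4]{Rainer12} on holomorphic mappings and on real representations of compact groups.

The proof is in section \ref{sec:lift}. Apart from textbook material it uses two facts: the Kempf--Ness criterion for closed orbits, and the transformation of one function to normal crossings, which is used in \cite{Rainer12} too. In the form needed here each has a direct proof of at most half a page. We include these in section \ref{sec:facts}, which a reader who knows \cite{KN79} and \cite{BM04} may skip.

What is new, as far as we know, is the reduction of the lifting problem to a single polynomial. The tools are known. Lemma \ref{roots} is the theorem on roots of \cite{RainerQA}, which we reprove by the usual Tschirnhausen transformation and splitting; cf.\ \cite{BM90,PRond12}. The division step in lemma \ref{scale} is that of \cite[4.2]{BMV15}. The perturbation by high even powers in lemma \ref{select} comes from computational real algebraic geometry; see Hanzon and Jibetean \cite{HJ03}. It takes the place of a semialgebraic choice of solutions. The much deeper rectilinearization theorems of \cite{RS15,BB23} are related in spirit, but are not used.

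\subsection*{Notation}
We write $\N=\{0,1,2,\ldots\}$ and use multi-indices $\alpha \in \N^q$ in the usual way. A function with values in $\C$ or in $V$ is of class $\cC$ if its real coordinates are. Germs are taken at $0$.

\section{The setting}

\subsection{Representations of reductive groups} \label{setting}
Cf.\ \cite{PV94,Wallach17}. Throughout, $\rho : G \to \on{GL}(V)$ is a finite dimensional rational representation of a reductive linear algebraic group over $\C$, not necessarily connected. We fix homogeneous generators $\sigma_1,\ldots,\sigma_n$ of $\C[V]^G$, of degrees $d_1,\ldots,d_n>0$. The choice does not affect the lifting problem, since any two systems of generators are polynomials in each other. Over each point of $\sigma(V)=V \cq G$ lies a unique closed orbit. For orbits, closedness in the Zariski and in the classical topology are equivalent.

We may replace $G$ by $\rho(G)$. For a suitable Hermitian inner product on $V$ we then have the polar decomposition $G=H\exp(\fp)$, where $H=G \cap \on{U}(V)$ is compact and $\fp$ is the real vector space of Hermitian operators in the Lie algebra of $G$ (see \cite[Theorems 2.16 and 3.13]{Wallach17}).

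\subsection{Minimal vectors}
Choose a basis $X_1,\ldots,X_l$ of $\fp$ and put
\[
\mu(v):=\big(\langle X_1v \mid v\rangle,\ldots,\langle X_lv \mid v\rangle\big) \in \R^l,
\qquad \cM:=\mu^{-1}(0).
\]
The components of $\mu$ are real quadratic forms. The elements of $\cM$ are called \emph{minimal vectors}.

\begin{proposition}[Kempf and Ness \cite{KN79}] \label{KN}
We have:
\begin{enumerate}
\item $\sigma(\cM)=\sigma(V)$.
\item If $v \in \cM$, then $G.v$ is closed.
\item If $v \in \cM$ and $\sigma(v)=0$, then $v=0$.
\end{enumerate}
\end{proposition}

For (1), take a vector $v$ of least norm in a given fiber of $\sigma$. For $X \in \fp$ the function $|e^{tX}v|^2$ is minimal at $t=0$, so $\langle Xv \mid v\rangle=0$. A proof of (2) is recalled in \ref{proofKN}. Finally, (2) implies (3), since $\{0\}$ is the closed orbit in $\sigma^{-1}(0)$.

\section{Quasianalytic classes and desingularization}

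\subsection{The classes $\cC$} \label{classes}
As in \cite[Section 3]{BM04}, let $\cC$ assign to each open $U \subseteq \R^q$, $q \in \N$, a subalgebra $\cC(U)$ of $C^\infty(U,\R)$, subject to these conditions:
\begin{enumerate}
\item[(3.1.1)] Polynomials are of class $\cC$.
\item[(3.1.2)] Composites of $\cC$-mappings are of class $\cC$.
\item[(3.1.3)] Partial derivatives of $\cC$-functions are of class $\cC$.
\item[(3.1.4)] A $\cC$-function with zero Taylor series at a point is zero near that point.
\item[(3.1.5)] A $\cC$-function that vanishes on $\{x_i=a_i\}$ is divisible in $\cC$ by $x_i-a_i$.
\item[(3.1.6)] The inverse function theorem, equivalently the implicit function theorem, holds in $\cC$.
\end{enumerate}
These define $\cC$-manifolds and their blow-ups along closed $\cC$-submanifolds. The classes of \cite{Rainer12} are those which moreover contain the real analytic functions.

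Let $\cR=\cR_q$ be the ring of real valued $\cC$-germs at $0 \in \R^q$, and $\cR_\C$ that of complex valued ones. By (3.1.4) they embed in rings of formal power series, so they are integral domains. By (3.1.6), every germ $e$ with $e(0)\ne0$ is a unit.

\subsection{Local blow-ups and local power substitutions}
A \emph{local blow-up} of a $\cC$-manifold $M$ is a blow-up of an open subset, with smooth nowhere dense center, regarded as a mapping to $M$. A \emph{local power substitution} is a mapping from an open subset of $\R^q$ into a chart of $M$ which in coordinates reads
\[
\psi_{\gamma,\epsilon}(x)=\big((-1)^{\epsilon_1}x_1^{\gamma_1},\ldots,(-1)^{\epsilon_q}x_q^{\gamma_q}\big),
\qquad \gamma \in (\N_{>0})^q,\ \epsilon \in \{0,1\}^q.
\]
We call finite composites of such mappings, and their germs, \emph{admissible}. Taking $\psi_{\gamma,\epsilon}=\on{id}$, we see that coordinate changes and inclusions of charts are admissible. Finitely many mappings $\pi_k : U_k \to W$ form a \emph{finite covering} of $W$ if each compact $L \subseteq W$ is a union $\bigcup_k \pi_k(L_k)$ with $L_k \subseteq U_k$ compact.

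\subsection{Desingularization of germs} \label{cover}
A family of admissible germs $\pi : (\R^q,0) \to (\R^q,0)$ is a \emph{cover} if, however small the neighborhoods $U_\pi$ of $0$ on which they are represented, finitely many of the images $\pi(U_\pi)$ together contain a neighborhood of $0$. We note:
\begin{enumerate}
\item[(a)] For fixed $\gamma$, the germs $\psi_{\gamma,\epsilon}$ form a cover. So do the germs of a blow-up at all points over $0$, in coordinates centered at these points, because a blow-up is proper and surjective.
\item[(b)] If $\{\pi_i\}_i$ is a cover, and $\{\pi_{ij}\}_j$ is a cover for each $i$, then $\{\pi_i\circ\pi_{ij}\}_{i,j}$ is a cover. (Apply the definition to each $\{\pi_{ij}\}_j$, and then to $\{\pi_i\}_i$.)
\item[(c)] If $0 \ne g \in \cR$ and $\pi$ is admissible, then $g \circ \pi \ne 0$. Indeed, near $0$ the zero set of $g$ has empty interior by (3.1.4), while $\pi$ is a local diffeomorphism on a dense open set.
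\end{enumerate}
An assertion about some germs is said to hold \emph{after desingularization} if it holds for their pullbacks under every member of some cover. By (b) we may desingularize several times in succession, treating each member separately. We keep the same letters for the pullbacks. Identities between germs and values at $0$ are preserved, and non-zero germs stay non-zero by (c).

\begin{proposition}[Normal crossings] \label{nc}
After desingularization, a non-zero germ $g \in \cR$ has the form $x^\alpha e$, with $\alpha \in \N^q$ and $e$ a unit.
\end{proposition}

This is a weak form of the theorem of Bierstone and Milman \cite[5.12]{BM04}, which achieves the same by blow-ups and passage to charts alone. A direct proof is given in \ref{proofnc}.

\section{Lifting $\cC$-mappings after desingularization} \label{sec:lift}

We begin with three lemmas in which the group plays no role.

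\begin{lemma}[Common factors] \label{scale}
Let $a_1,\ldots,a_r \in \cR_\C$ be not all zero, and let $w_1,\ldots,w_r \in \N_{>0}$. After desingularization,
\[
a_j=b^{w_j}c_j \qquad (1 \le j \le r),
\]
where $0 \ne b \in \cR$, $c_j \in \cR_\C$, and $c_j(0) \ne 0$ for some $j$. If $a_j$ is real, so is $c_j$.
\end{lemma}

\begin{demo}{Proof}
Put $D=\prod_j w_j$ and $g=\sum_j|a_j|^{2D/w_j} \in \cR \setminus\{0\}$. After proposition \ref{nc} and the substitutions $x_i \mapsto \pm x_i^{2D}$, we have $g=b^{2D}e$ with $b$ a monomial and $e$ a unit. Hence $|a_j| \le C|b^{w_j}|$ near $0$, for a constant $C$. If $x_i$ occurs in $b$, then $a_j$ vanishes on $\{x_i=0\}$, so it is divisible by $x_i$ by (3.1.5). By continuity, the inequality persists after both sides are divided by $|x_i|$. Repeating this, we get $a_j=b^{w_j}c_j$. Then $\sum_j|c_j|^{2D/w_j}=e$, which does not vanish at $0$.
\qed\end{demo}

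\begin{lemma}[Roots] \label{roots}
After desingularization, a monic polynomial $P \in \cR_\C[t]$ is a product of factors $t-r_j$ with $r_j \in \cR_\C$.
\end{lemma}

\begin{demo}{Proof}
We use induction on $d=\deg P \ge 1$. Translating $t$, we may assume that $P=t^d+\sum_{j=2}^d a_jt^{d-j}$. If all $a_j$ are zero, we are done. Otherwise lemma \ref{scale} gives $a_j=b^jc_j$. It suffices to factor $Q=t^d+\sum_{j=2}^d c_jt^{d-j}$, because $Q=\prod_j(t-r_j)$ implies $P=\prod_j(t-br_j)$.

The roots of $Q(0,t)$ have sum zero and are not all zero, so they are not all equal. Thus $Q(0,t)=p_1p_2$ with $p_1,p_2 \in \C[t]$ monic, coprime, and of positive degree. Multiplication of monic polynomials of these degrees has at $(p_1,p_2)$ the differential $(s_1,s_2)\mapsto s_1p_2+p_1s_2$, where $\deg s_i<\deg p_i$. It is injective by coprimality, hence bijective. By (3.1.6), $Q=Q_1Q_2$ with monic $Q_i \in \cR_\C[t]$ of degree less than $d$. Apply the induction hypothesis to $Q_1$ and then to $Q_2$.
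\qed\end{demo}

The next lemma reduces an equation in several real unknowns to a polynomial in one. It involves no desingularization.

\begin{lemma}[Reduction to one variable] \label{select}
Let $F \in \cR[y_1,\ldots,y_m]$. Suppose that, for each $x$ near $0$, the polynomial $F(x,\cdot)$ is non-negative on $\R^m$ and has a zero there. Then there is a non-zero $P \in \cR[t]$ such that, for each $x$ near $0$, some zero $y \in \R^m$ of $F(x,\cdot)$ satisfies $P(x,y_i)=0$ for all $i$.
\end{lemma}

\begin{demo}{Proof}
Choose a positive even integer $N>\deg F$ and a new variable $\lambda$, and put
\[
\Phi:=y_1^N+\cdots+y_m^N+\lambda F.
\]
Modulo $\partial_{y_i}\Phi=Ny_i^{N-1}+\lambda\,\partial_{y_i}F$, a monomial divisible by $y_i^{N-1}$ equals a polynomial of lower total degree in $y$. So the algebra
\[
A:=\cR[\lambda,y]/(\partial_{y_1}\Phi,\ldots,\partial_{y_m}\Phi)
\]
is a finitely generated $\cR[\lambda]$-module. By the Cayley--Hamilton theorem, each $y_i$ is annihilated in $A$ by a monic polynomial over $\cR[\lambda]$. Let $Q(\lambda,t)$ be the product of these polynomials. Write
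\[
Q(\lambda,t)=\lambda^sP(t)+(\text{terms of lower degree in }\lambda), \qquad 0 \ne P \in \cR[t].
\]
The relations $Q(\lambda,y_i)=0$ in $A$ involve only finitely many germs. Hence, for all $x$ in one neighborhood of $0$ and all $\lambda \in \R$, the coordinates of every critical point of $\Phi(x,\lambda,\cdot)$ are roots of $Q(x,\lambda,\cdot)$.

Fix such an $x$ and a zero $z$ of $F(x,\cdot)$. For $\lambda>0$ the function $\Phi(x,\lambda,\cdot)$ tends to $+\infty$ at infinity, so it attains its minimum at some $y^\lambda \in \R^m$. Comparison with $z$ gives
\[
\sum_i(y_i^\lambda)^N+\lambda F(x,y^\lambda) \le \sum_i z_i^N.
\]
Therefore the $y^\lambda$ are bounded, and along a sequence $\lambda \to \infty$ they converge to a zero $y$ of $F(x,\cdot)$. Passing to the limit in $\lambda^{-s}Q(x,\lambda,y_i^\lambda)=0$, we obtain $P(x,y_i)=0$.
\qed\end{demo}

\begin{theorem}[$\cC$-lifting after desingularization] \label{main}
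Let $f : M \to V \cq G=\sigma(V) \subseteq \C^n$ be a $\cC$-mapping on a $\cC$-manifold $M$, and let $K \subseteq M$ be compact. Then $K$ has a neighborhood $W$ with a finite covering $\{\pi_k : U_k \to W\}$ such that:
\begin{enumerate}
\item Each $\pi_k$ is a finite composite of local blow-ups with smooth center and local power substitutions.
\item For each $k$ there is a $\cC$-mapping $\bar f_k : U_k \to V$ with $\sigma \circ \bar f_k=f \circ \pi_k$ and $\bar f_k(U_k) \subseteq \cM$. In particular, $G.\bar f_k(x)$ is closed for every $x \in U_k$.
\end{enumerate}
\end{theorem}

\begin{demo}{Proof}
First let $f$ be a germ at $0 \in \R^q$. We show that, after desingularization, it has a $\cC$-lift with values in $\cM$. Identify $V$ with $\R^m$.

By \ref{KN}(1), lemma \ref{select} applies to
\[
F(x,y)=|\mu(y)|^2+|\sigma(y)-f(x)|^2.
\]
So there are a non-zero $P \in \cR[t]$ and, for each $x$ near $0$, a vector $v(x) \in \cM$ with $\sigma(v(x))=f(x)$ whose coordinates are roots of $P(x,\cdot)$. No regularity of $x \mapsto v(x)$ is needed. Let $a \ne 0$ be the leading coefficient of $P$ and $d$ its degree; multiplying $P$ by $t$, we may assume $d \ge 1$. The coordinates of $a(x)v(x)$ are roots of the monic polynomial $a^{d-1}P(t/a) \in \cR[t]$. By lemma \ref{roots}, this polynomial equals $\prod_j(t-r_j)$ after desingularization. Consider the finite set
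\[
S:=\{\on{Re} r_1,\ldots,\on{Re} r_d\}^m \subseteq \cR^m.
\]
For each $x$ near $0$ there is a $u \in S$ with $u(x)=a(x)v(x)$. Since $\mu$ and the $\sigma_j$ are homogeneous, it follows that
\[
\prod_{u \in S}\Big(|\mu(u)|^2+\sum_{j=1}^n|\sigma_j(u)-a^{d_j}f_j|^2\Big)=0 \quad \text{in } \cR.
\]
As $\cR$ is an integral domain, one factor is zero. Thus some $u \in \cR^m$ satisfies
\begin{equation} \label{hom}
\mu(u)=0, \qquad \sigma_j(u)=a^{d_j}f_j \quad (1 \le j \le n).
\end{equation}

Now apply lemma \ref{scale} to $a,u_1,\ldots,u_m$, with all weights $1$. By homogeneity the common factor $b$ cancels from \eqref{hom}, so we may assume that $(a(0),u(0)) \ne 0$. If $a(0)$ were zero, then \eqref{hom} and \ref{KN}(3) would give $u(0)=0$ as well. So $a$ is a unit, and $u/a$ is a $\cC$-germ with values in $\cM$ and $\sigma(u/a)=f$.

The theorem follows by compactness. Apply the above in a chart at each point of $K$. Represent each member $\pi$ of the resulting covers by an admissible mapping on an open set $U_\pi$ on which $f \circ \pi$ has a $\cC$-lift with values in $\cM$, and choose a compact neighborhood $B_\pi \subseteq U_\pi$ of $0$. Finitely many images $\pi_k(B_{\pi_k})$ together contain an open neighborhood $W$ of $K$. Restrict $\pi_k$ to $U_k:=\pi_k^{-1}(W)$. Every compact $L \subseteq W$ is the union of the images of the compact sets $B_{\pi_k} \cap \pi_k^{-1}(L) \subseteq U_k$, so we have a finite covering. The orbits are closed by \ref{KN}(2).
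\qed\end{demo}

\section{Direct proofs of the two quoted facts} \label{sec:facts}

The arguments in this section are known. We record them to show that \ref{KN}(2) and \ref{nc} rest on no deeper theory.

\subsection{Proof of \ref{KN}(2)} \label{proofKN}
We combine convexity with a case of Mostow's decomposition \cite{Mostow55}; cf.\ \cite[Section 2]{Mayrand}. Let $v \in \cM$. Give $\fp$ the inner product $\on{tr}(XY)$, and let $\fq$ be the orthogonal complement of $\fp_v=\{Y \in \fp : Yv=0\}$.

For a unit vector $X \in \fq$, the function $\phi(t)=|e^{tX}v|^2$ has $\phi'(0)=0$ and $\phi''(t)=4|e^{tX}Xv|^2>0$. By compactness, $\phi'(1) \ge c>0$ with $c$ independent of $X$, whence $\phi(t) \ge c(t-1)$. So $X \mapsto e^Xv$ is proper on $\fq$, and $H\exp(\fq).v$ is closed.

It remains to see that this set contains every $w \in G.v$. The set of $X \in \fp$ with $w \in He^X.v$ is non-empty and closed. Take an element $X$ of least norm. For $Y \in \fp_v$, write $e^Xe^{tY}=h_te^{X_t}$ with $h_t \in H$ and $X_t \in \fp$. Then $X_t$ belongs to the same set, and $X_t=\frac12\log A_t$ with $A_t=e^{tY}e^{2X}e^{tY}$. Hence
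\[
0=\tfrac{d}{dt}\big|_{t=0}\on{tr}(X_t^2)
=\tfrac12\on{tr}\big(A_0^{-1}(\log A_0)(YA_0+A_0Y)\big)=2\on{tr}(XY).
\]
Thus $X \in \fq$. \qed

\subsection{Proof of proposition \ref{nc}} \label{proofnc}
We follow the method of \cite[Section 4]{BM88}, with power substitutions as in \cite[Section 2]{RSW03}. Call a germ \emph{normal} if it is a monomial times a unit. The coordinates are prime in $\cR_q$, since $\cR_q/(x_i) \cong \cR_{q-1}$ by (3.1.5). So the factors of a normal germ are normal.

We use induction on $q$, the case $q=0$ being trivial. Write the coordinates as $(x,y) \in \R^{q-1}\times\R$. Proposition \ref{nc}, and therefore lemma \ref{scale}, may be applied in the variables $x$; the product of a cover in $x$ with the identity in $y$ is a cover. By (3.1.4), after a linear coordinate change $g(0,y)$ has finite order $d$ at $y=0$. We show by induction on $d$ that $h(x)g(x,y)$ can be made normal for every non-zero $h \in \cR_{q-1}$. If $d=0$, it suffices to make $h$ normal.

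Let $d \ge 1$. Solve $\partial_y^{d-1}g(x,\varphi(x))=0$ with $\varphi(0)=0$, and substitute $y+\varphi(x)$ for $y$. Repeated division by $y$ then gives
\[
g=e(x,y)\,y^d+\sum_{j=2}^d a_j(x)\,y^{d-j}, \qquad e(0)\ne0,\quad a_j(0)=0.
\]
If all $a_j$ are zero, it again suffices to make $h$ normal. Otherwise arrange $a_j=b^jc_j$ by lemma \ref{scale}, make $hb$ normal, and absorb the unit of $b$ into the $c_j$. Now $h$ is normal and
\begin{equation} \label{form}
g=e\,y^d+\sum_{j=2}^d x^{j\alpha}c_j(x)\,y^{d-j}, \qquad \alpha \ne 0,\quad c_j(0) \ne 0 \text{ for some } j.
\end{equation}

We treat this situation by induction on $|\alpha|$. Choose $i$ with $\alpha_i>0$ and blow up $\{x_i=y=0\}$. The resulting cover consists of the substitution $x_i \mapsto x_iy$ and the substitutions $y \mapsto x_i(y+s)$, $s \in \R$. The first keeps $h$ normal and turns $g$ into $y^d$ times a unit. The others turn $hg$ into $(x_i^dh)\tilde g$, where
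\[
\tilde g=e\big(x,x_i(y+s)\big)(y+s)^d+\sum_{j=2}^d x^{j\beta}c_j(x)(y+s)^{d-j}, \qquad x^\beta=x^\alpha/x_i.
\]
If $\beta\ne0$ and $s \ne 0$, then $\tilde g$ is a unit. If $\beta \ne 0$ and $s=0$, then $\tilde g$ has the form \eqref{form} with $|\beta|<|\alpha|$. If $\beta=0$, then $\tilde g(0,y)=p(y+s)$ with $p(t)=e(0)t^d+\sum_{j=2}^d c_j(0)t^{d-j}$. The roots of $p$ have sum zero and are not all zero, so none has multiplicity $d$. Hence $\tilde g(0,y)$ has order less than $d$, and the induction on $d$ applies. \qed

\end{document}
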